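\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\usepackage{bm}

\newcommand{\ket}[1]{\left| #1 \right\rangle}
\newcommand{\bra}[1]{\left\langle #1 \right|}

\begin{document}

\title{A silicon cluster state quantum computer with untimed electron transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Donor nuclear spins in silicon can be joined into a cluster state by moving electrons between them, but the hyperfine interaction turns a nanosecond of uncertainty in the transfer time into an error of several percent. I show that this error can be removed exactly, with no control over the timing. Global pulses, rigid shifts of all electrons and local readout produce a cluster state of $^{31}$P nuclei for every history of the contact interaction during transfer. They also support fault-tolerant computation, with a threshold independent of that history. The cost is a large constant overhead, which disappears for nuclear spin $I\geq3/2$ in the secular approximation. Dephasing of the electron itself, including that from a mismatch of $g$-factors, remains an ordinary error.
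\end{abstract}

\maketitle

Ever since Kane proposed storing qubits in phosphorus nuclei~\cite{kane}, the difficult part of the design has been the coupling between donors. Shuttled electrons avoid the need for atomically precise placement~\cite{skinner}, and Morton observed that global pulses, two global electron shifts and local measurements would be enough to build and use a cluster state~\cite{morton}. His scheme assumes that both spins stay coherent through each transfer. He noted that uncertain transfer times threaten the nucleus, and that the hyperfine coupling $A$ is too strong to be easily decoupled. Indeed, at high field a timing error $\tau$ applies $\exp(-iA\tau\,\sigma_z\otimes\sigma_z/4)$ to the electron and nucleus, which reduces the fidelity of their graph state to $\cos^2(A\tau/4)$. With $A/2\pi=117.5$~MHz, half a nanosecond costs about 1\%. A uniformly random phase leaves the two spins separable.

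Later proposals either control this phase or avoid ionisation. Witzel \emph{et al.} cancel it with an echo, provided that successive adiabatic transfers give the same phase~\cite{witzel15}. Pica \emph{et al.} keep the donor neutral and introduce a gated exchange interaction~\cite{pica}. The recent scheme of Witzel, Grace and Luhman uses weakly coupled nuclei in quantum dots, and requires a precise time-integrated hyperfine coupling~\cite{witzel26}. Here I give a scheme in which the coupling during transfer may be unknown and different on every occasion, as it is for incoherent tunnelling. The idea is to arrange that the uncontrolled interaction can reveal only what the protocol measures anyway.

Recall that a graph state is made from qubits in $\ket{+}=(\ket0+\ket1)/\sqrt2$ by a controlled-phase gate (CZ) on each edge. On the square lattice it is the cluster state, which is universal under single-qubit measurements~\cite{rb}. A $\sigma_z$ measurement deletes a vertex. I write $H$ for the Hadamard gate, $R(\theta)=\mathrm{diag}(1,e^{i\theta})$ and $P=R(\pi/2)$. Known powers of $P$ are harmless because they can be absorbed into the measurement bases.

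The device is a square grid of CCD wells, with donors beneath a periodic subset of its nodes. The requirements are as follows.

i) Global pulses apply any chosen unitary to the spin levels of all neutral donors, and absorb the known phases accrued while the electron is bound. Ionised nuclei and electrons parked in wells are off resonance and unaffected.

ii) All electrons can be released into the wells, shifted by a common vector, and captured wherever a donor lies beneath. Each release or capture finishes at some point within a fixed time window.

iii) Any chosen nucleus can be measured projectively in the $\sigma_z$ basis, and any chosen bound electron can be read. The result ``down'' causes no further disturbance. The result ``up'' may disturb the nucleus arbitrarily, and leaves a fresh down electron.

The asymmetry in iii) is that of spin-dependent tunnelling, where the nucleus is known to stay coherent if no electron leaves~\cite{muhonen}. Reading the electron and then the nucleus resets a donor to a known state. As in Ref.~\cite{morton}, other measurement bases are reached by a global rotation, which is undone afterwards. The global sequence will be fixed in advance, and only the choice of which donors to read depends on earlier results.

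During a release or capture window I take the Hamiltonian to be
\begin{equation}\label{ham}
\begin{split}
\mathcal H={}&\omega_e\sum_j S^z_j-\omega_n\sum_a I^z_a+\mathcal H_E(t)\\
&+\sum_{(j,a)}A_{a}(t)\otimes\bm S_j\cdot\bm I_a ,
\end{split}
\end{equation}
where the last sum runs over electrons $j$ and nuclei $a$ that share a node. The environment $E$ includes orbital motion, phonons and charge noise, and may be common to all donors. Both $\mathcal H_E(t)$ and $A_a(t)$ are \emph{arbitrary} Hermitian operators on $E$. A coupling that switches at a random time is a special case. All states below are written in the frame rotating with the two Zeeman terms.

\emph{Result 1.} Fix integers $r,n\geq1$, and let $k$ be the smallest power of two above $4r$. With $k$ $^{31}$P donors per unit cell, $O(nk^{3.33})$ steps of types i)--iii) prepare the graph state of a known random subgraph of the square lattice, with one site per cell, up to known powers of $P$. Vertices are missing with probability at most $10^{-n}$ and edges fail with probability $2^{-r}$, all independently. The state is exact for every $\mathcal H_E$ and $A_a$.

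\emph{Result 2.} There is a constant $\epsilon_0>0$, independent of $\mathcal H_E$ and $A_a$, with the following property. If all other faults are local stochastic with rate below $\epsilon_0$, a planar $^{31}$P array with a fixed unit cell and noiseless classical control simulates any circuit of $L$ gates to error $\eta$, using $\mathrm{poly}(L,\log(1/\eta))$ donors and steps.

Both results rest on one property of the contact interaction. Label the electron and nucleus at a node by $\ket{ez}$, with 0 for down and 1 for up, and call the node \emph{aligned} when $e=z$. The operator $\bm S\cdot\bm I$ equals $1/4$ on the span of $\ket{00}$ and $\ket{11}$, and neither it nor the Zeeman terms connect this span to its complement. Hence Eq.~(\ref{ham}) conserves the set of aligned nodes, and for each such set the propagator has the form
\begin{equation}\label{block}
\openone_{\text{aligned nodes, lone spins}}\otimes U_{\text{unaligned nodes},\,E}.
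\end{equation}
No high-field approximation is involved. The aligned states form a decoherence-free subspace~\cite{dfs}. Such subspaces have been used to shield idle nuclei from random electron dynamics~\cite{reiserer}. The further difficulty here is that an electron arriving from another donor cannot be kept inside the subspace.

Between operations every donor is neutral, with $e=0$ and the qubit in the nucleus. Let $C$ be the selective microwave pulse that exchanges $\ket{01}$ and $\ket{11}$, so that $e\to e\oplus z$. (For a bound electron, $\ket{01}$ and $\ket{10}$ denote the two hyperfine eigenstates, which span the same unaligned subspace.) Suppose that the pairs of donors $(a,b)$ with $b=a+\bm v$ are disjoint. The entangling operation, which I call a \emph{check}, has four steps.

a) Apply $C$ and release all electrons.

b) Shift by $\bm v$ and capture. Each $b$ now holds the electron of its partner $a$. All other donors are ionised and all other electrons are parked.

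c) Apply $C$ and read the electron at each $b$. The result 0 is a \emph{pass}. On the result 1, a \emph{failure}, also measure nucleus $a$.

d) Apply $C$, release, shift by $-\bm v$, capture and apply $C$. Reset both donors of each failed pair.

I claim that the check acts on the nuclei $ab$ as
\begin{equation}\label{check}
\begin{array}{ll}
\ket{00}\!\bra{00}+\ket{11}\!\bra{11}&\text{on a pass},\\[2pt]
\bra{01}\ \text{or}\ \bra{10}&\text{on a failure},
\end{array}
\end{equation}
where the record shows which failure occurred. It acts as the identity on donors with no partner.

To see this, expand the input in nuclear basis states $\ket{\bm z}$. In step a) every node is aligned before release. In step b) the node of $b$ is aligned exactly when $z_a=z_b$. Capture conserves alignment, so step c) reports $z_a\oplus z_b$. Nucleus $a$ had no electron during the capture and still holds $z_a$. After a failure the record therefore fixes both input bits, even if the spins at $b$ have undergone a flip-flop. After a pass, the two applications of $C$ around the readout cancel. The two nuclei and two electrons then all carry the same bit, so their nodes are aligned throughout step d). A donor with no partner recaptures its own electron and is aligned too.

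Now fix the record. Every $\ket{\bm z}$ consistent with it gives the same initial state to the failed pairs. By Eq.~(\ref{block}), all four windows act only on $E$ and on the spins of those pairs. These systems therefore end in a state that is independent of the remaining bits of $\bm z$, and it factors out of the superposition. This proves Eq.~(\ref{check}).

Equation~(\ref{check}) is a spin analogue of the optical parity check at a polarising beam splitter~\cite{pittman,fusion}. Computing with spin parity measurements was proposed in Ref.~\cite{beenakker}, and a heralded parity projection has been performed on two nuclei that share one electron~\cite{pfaff}. In the present check the nuclei are far apart, and the transfers between them contribute no hyperfine error on either outcome.

A rigid shift can select which donors are checked if they are placed on a Sidon set, as in the construction of Erd\H{o}s and Tur\'an~\cite{sidon}. Take an odd prime $q$ at least as large as the number of donors needed per cell, and put donors at the nodes with $y\equiv x^2\pmod q$. Each $q\times q$ cell has one donor for each label $x \bmod q$. Let $\bm v$ lead from label $i$ in one cell to label $j\neq i$ in the same or a neighbouring cell. A donor with label $x$ is carried onto another donor only if
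\begin{equation}
2v_xx\equiv v_y-v_x^2\pmod q .
\end{equation}
Since $v_x\equiv j-i\not\equiv0$, the only solution is $x\equiv i$. The shift, whose length is $O(q)$, thus checks the chosen pair and its translates by whole cells, and no others. Unused labels can be left vacant.

Because a check can fail, each vertex needs spare qubits, as in the microclusters of optical computing~\cite{nielsen,kieling}. These must be assembled without any means of switching off the shifts in a cell that is already complete. Call $(\ket{0\cdots0}\pm\ket{1\cdots1})/\sqrt2$, with known sign, a \emph{cat}. A $\sigma_x$ measurement makes a cat of one nucleus. By Eq.~(\ref{check}), a check between two cats merges them with probability $1/2$. A check within one cat passes with certainty and changes nothing, so repetition is safe.

Take a group of $k=2^m$ donors in each cell, all measured in $\sigma_x$, and halve it recursively. Call one of the resulting sets \emph{finished} if it lies within one cat. For a single donor the routine $G$ does nothing. For a set $D$ with halves $D_1$ and $D_2$, the routine $G(D)$ repeats the following five times: run $G(D_1)$ and $G(D_2)$, check a fixed donor of $D_1$ against one of $D_2$, and measure all of $D$ in $\sigma_x$ in those cells where $D$ is not then finished.

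By induction, each repetition leaves the group in a product of cats on known sets of the subdivision, and $G(D)$ leaves a finished $D$ unchanged. If $D$ is unfinished, every cat meeting it lies inside it, so nothing outside $D$ is disturbed. A repetition finishes $D$ when both halves are finished and the check passes. Let $p_j$ be the least probability, over such starting states, that $G$ finishes a set of size $2^j$. Then $p_0=1$ and
\begin{equation}
p_j\geq1-\left(1-p_{j-1}^2/2\right)^5 .
\end{equation}
As $1-0.595^5>0.9$, we have $p_j\geq0.9$ for all $j$. The number of checks obeys $T_j=10T_{j-1}+5$ with $T_0=0$, so $T_m=5(10^m-1)/9<k^{3.33}$. After $n$ runs of $G$ each group is unfinished with probability at most $10^{-n}$, independently of the others. Unfinished groups are measured in $\sigma_z$ and become missing vertices.

A finished group $U$ encodes one qubit in the states $\ket{z_U\cdots z_U}$. Set aside one nucleus to be retained, and assign $r$ others to each of the four edges. An \emph{attempt} at the edge $UV$ is a check on unused donors $a\in U$ and $b\in V$, with a global nuclear Hadamard before and after. A failure is now a $\sigma_x$ measurement of both donors. Its known results $x_a,x_b\in\{0,1\}$ only multiply the amplitudes by $(-1)^{x_az_U+x_bz_V}$. A pass maps
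\begin{equation}
\ket{z_U,z_V}_{ab}\to\tfrac12\left(\ket{z_U,z_V}+\ket{z_U\oplus1,z_V\oplus1}\right).
\end{equation}
It has probability $1/2$ for every encoded state, because the retained nuclei keep the different terms orthogonal. The same is true if a group is missing and its donors hold known bits.

On the first pass, measure $a$ in $\sigma_z$, with result $c$. This leaves $b$ in $\ket{z_U\oplus z_V\oplus c}$. Measuring $b$ in $\sigma_y$ then multiplies the amplitudes by a constant times
\begin{equation}\label{edge}
(\pm i)^{z_U\oplus z_V}=(\pm i)^{z_U+z_V}(-1)^{z_Uz_V},
\end{equation}
with known sign. This is CZ followed by $P^{\pm1}$ on both qubits. On later passes, or if the edge is not wanted, measure $a$ and $b$ in $\sigma_x$, which again gives only known signs. An edge fails only if all $r$ attempts fail. After $2r$ checks every edge has had its attempts, and measuring the leftover donors in $\sigma_x$ leaves each qubit in its retained nucleus. This proves Result 1.

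Choosing $2^{-r}$ and $10^{-n}$ below $\eta/3N$ gives a perfect $N$-qubit cluster state, with probability at least $1-\eta$, after $O(\log^{4.33}(N/\eta))$ checks. A universal resource needs only a constant number. Take $r=3$, $n=1$ and $k=16$, and delete every vertex whose edge in the $+x$ or $+y$ direction failed. Vertices then survive independently with probability at least $0.9\,(7/8)^2>0.68$. Browne \emph{et al.} showed that a square cluster state of $N$ sites with known, independent vacancies, and occupation above the site percolation threshold ($\approx0.593$), can be efficiently reduced by Pauli measurements to a perfect hexagonal cluster state of $\Omega(N)$ qubits, with probability tending to one~\cite{browne}. This instance uses $T_4+6=5561$ checks, whatever the value of $N$.

A much cheaper scheme is available for arsenic, antimony or bismuth, if $\bm S\cdot\bm I$ in Eq.~(\ref{ham}) may be replaced by its secular part $S^zI^z$. It needs one more global pulse, a Hadamard on the parked electrons.

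\emph{Result 3.} For $I\geq3/2$ in the secular approximation, two shifts prepare the square cluster state deterministically, with one donor per vertex, for every $\mathcal H_E$ and $A_a$. The state carries $\sigma_z$ corrections whose values are stored in the donors.

Use the four nuclear levels $m_I=(2z-1)(I-f)$, where $z$ is the qubit and $f\in\{0,1\}$ is a spare bit. On these levels
\begin{equation}\label{secular}
S^zI^z=\tfrac12(-1)^{e\oplus z}(I-f),
\end{equation}
so $E$ responds only to $e\oplus z$ and $f$. Put a donor at every node, with $e=f=0$ and the qubit in $\ket+$, and surround the array by a border with $z=0$. Apply $C$, release, apply $H$ to the parked electrons, shift by $\hat x$, capture and apply $C$. The electron from $a$ travels in the state $\sum_e(-1)^{ez_a}\ket e$. Writing $e=z_{a+\hat x}\oplus s_{a+\hat x}$ on arrival, we find, up to normalisation,
\begin{equation}\label{two}
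\ket{\bm z}\to\sum_{\bm s}\prod_a(-1)^{z_a(z_{a+\hat x}+s_{a+\hat x})}\ket{\bm z}\ket{\bm s}_e\ket{E_{\bm s}} .
\end{equation}
By Eq.~(\ref{secular}), $\ket{E_{\bm s}}$ does not depend on $\bm z$. For each $\bm s$ this is CZ on every horizontal edge with $\sigma_z$ corrections, much as in a teleported gate~\cite{eisert}.

Reading $s$ at this point could eject the electron and dephase the qubit. Instead, swap $e$ with $f$, which stores $s$ and restores $e=0$. Now repeat the sequence along $\hat y$, leaving new bits $\bm s'$ in the electrons. For each $(\bm s,\bm s')$ the qubits are in the cluster state, with $\sigma_z$ applied $s_{a+\hat x}+s'_{a+\hat y}$ times at $a$. This proves Result 3.

Tunnelling conserves $m_I$ in this approximation, so the final readout of a donor yields $s$, $s'$ and the qubit result together. The corrections leave $\sigma_z$ results alone and only flip the results of equatorial measurements. They are known in time for feed-forward if the $\sigma_z$ measurements are made first and the computation proceeds column by column towards decreasing $x$. The leading non-secular effect is a splitting $(A^2/2\omega_e)[I(I+1)-m_I(m_I+1)]$ between $\ket{\uparrow,m_I}$ and $\ket{\downarrow,-m_I}$. For $^{75}$As at $\omega_e/2\pi=40$~GHz it is at most 2~MHz, compared with $A/2\pi=198$~MHz.

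I now return to $^{31}$P and the full Hamiltonian, and prove Result 2. A \emph{location} is one donor during one pulse sequence, readout or wait, or one pair or unpartnered donor during a check. Faults are \emph{local stochastic} with rate $\epsilon$ if the faulty locations are drawn in advance and any $l$ given locations are all faulty with probability at most $\epsilon^l$. The faulty locations may undergo any joint operation and report false results.

I use the threshold theorem for local circuits~\cite{abo,agp,svore}. It states that there is a $p_c>0$ such that a square grid with nearest-neighbour CZ, the gates $H$, $P$ and $R(\pi/4)$, $\sigma_z$ measurement, reset and noiseless classical control simulates any $L$ gates to error $\eta$, using $\mathrm{poly}(L,\log(1/\eta))$ locations, under local stochastic faults of rate below $p_c$. The reduction to this theorem follows the method of Aliferis and Leung~\cite{al}.

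A cluster state prepared all at once suffers errors from waiting and from global rotations that grow with its size~\cite{morton}. I therefore grow a cubic lattice one layer at a time~\cite{rh}. Give each cell two groups, with $k$ now the smallest power of two above $6r$, which carry the even and odd layers in turn. One cycle resets the free groups and grows cats in them, joins each to the occupied group of the same cell, measures the occupied group, and then makes the wanted edges within the new layer. A vertex lives for two cycles. It takes part in at most $M$ locations, where $M$ depends only on $r$ and $n$.

Measuring a vertex in the basis $\ket0\pm e^{-i\theta}\ket1$, with result $s$, passes its state to the next layer and applies $\sigma_x^sHR(\theta)$. If the input carries a recorded correction $P^c\sigma_x^x$, using the angle $(-1)^x\theta-c\pi/2$ gives $HR(\theta)$ up to another correction of this form. The edges within a layer also preserve this form. Four layers give any of the listed gates, since $H^2=1$ and $PHPHP\propto H$. A $\sigma_z$ measurement reads the qubit and leaves $\ket+$ in the next layer, which three more layers turn into $\ket0$. Every location of the simulated circuit thus occupies four cycles. With the recorded corrections undone, it acts ideally for every input and every earlier record.

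Let $\delta=\max(10^{-n},2^{-r})$. Call a vertex \emph{faulty} if one of its locations is. Call it \emph{bad} if it is faulty, if its group is unfinished, or if all $r$ attempts fail on an edge to a vertex that is not faulty. Equation~(\ref{check}) still holds for checks that involve no faulty vertex. An attempt between two such vertices still passes with probability $1/2$, because each donor used is either in a $\sigma_z$ eigenstate or perfectly correlated with its retained nucleus, whatever happened to donors used earlier. Given the set of faults, a vertex that is not faulty is therefore bad with probability at most $7\delta$, independently for non-adjacent vertices.

Non-adjacent vertices also share no locations. Summing over which of them are faulty, $l$ mutually non-adjacent vertices are all bad with probability at most $\beta^l$, where $\beta=M\epsilon+7\delta$ is taken below one. The cubic lattice is bipartite, so any $l$ vertices are all bad with probability at most $\beta^{l/2}$.

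A vertex that is not bad is equivalent to its retained nucleus alone, with each other donor copied from it just before use. This holds because nothing acts on that nucleus until it is measured. A bad vertex can then corrupt only its own preparation, measurement and edges, together with their records, and its donors can be counted as part of the environment of those faults. Call a location of the simulated circuit \emph{spoiled} if there is a bad vertex in one of its five layers, from input to output, at one of its sites or a neighbouring site. Unspoiled locations act ideally, and all other effects are operations on spoiled locations.

At most $8\times5=40$ vertices can spoil a given location, and one vertex spoils at most $5\times2=10$ locations. If $l$ given locations are spoiled, choose a responsible vertex for each. There are at most $40^l$ such choices, and each contains at least $l/10$ distinct vertices. Hence
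\begin{equation}
\Pr(l\text{ given locations are spoiled})\leq\left(40\,\beta^{1/20}\right)^{l}.
\end{equation}
Set $\beta_c=(p_c/40)^{20}$ and fix $r$ and $n$ so that $7\delta<\beta_c/2$. This fixes $M$, and the threshold theorem applies whenever $\epsilon<\epsilon_0=\beta_c/2M$. None of these constants involves $\mathcal H_E$ or $A_a$, which completes the proof.

Everything outside Eq.~(\ref{ham}) must be counted in $\epsilon$. This includes anisotropic hyperfine terms, residual $^{29}$Si, and the dephasing of electrons that are moving or waiting for a readout. Such dephasing reaches the data here, whereas in Ref.~\cite{witzel26} it affects only a measurement result. One dependence on timing also survives. If the electron Larmor frequency differs by $\Delta$ between donor and well, a timing error $\tau$ causes a phase error with probability at most $(\Delta\tau)^2/4$. For $\Delta/2\pi=1$~MHz this reaches 1\% at about 30~ns. Unlike $A$, the mismatch $\Delta$ vanishes if the $g$-factors are matched, and it falls with the magnetic field.

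The two constructions serve different purposes. The phosphorus scheme shows that control of the hyperfine phase during transfer is not a condition for scalable computation. Its overhead is large, and the threshold proved here is far too small to serve as an engineering target. The high-spin scheme gives up exactness but keeps the two shifts of the original proposal, and is the better candidate for an array. An electron has already been moved between silicon quantum dots while entangled with a $^{29}$Si nucleus~\cite{hensen}. A natural next experiment is a single check between two donors, where the fidelity of the heralded Bell state should be insensitive to deliberate jitter spanning many hyperfine periods, provided $\Delta\tau\ll1$.

\end{document}
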